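# The Poisson problem for elastic plates: existence for every area and optimal boundary regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Willmore energy attains its minimum among branched discs in $\mathbb R^m$ with prescribed boundary, boundary tangent planes and area. This holds for every area above the Plateau area and for boundary data in the trace class $H^{3/2}\times H^{1/2}$. Every finite-energy critical point is $C^{1,\alpha}$ up to the boundary for $C^{1,\alpha}$ data, and away from finitely many branch points it is as regular as its data. We also show that the corresponding existence statement for the total curvature energy fails for large areas, and we give a sharp replacement.

## 1. Introduction

For a surface in $\mathbb R^m$, $m\ge3$, with second fundamental form $\mathrm{II}$ and mean curvature $\vec H=\frac12\operatorname{tr}\mathrm{II}$, put
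$$\mathcal A=\int d\mu,\qquad \mathcal W=\int|\vec H|^2d\mu,\qquad \mathcal E=\int|\mathrm{II}|^2d\mu .$$
The Poisson problem asks for a minimiser of $\mathcal W$ with given boundary curve $\Gamma$, given tangent planes along $\Gamma$, and given area.

### Previous results

The strongest result I know on this problem is due to Da Lio, Palmurella and Rivière [DPR]; I refer throughout to the arXiv version of July 2018. They work with branched discs and $C^{1,1}$ data, and they replace $\mathcal W$ by $\mathcal E$. The two energies are not equivalent when branch points are allowed.

Their Theorem 1.2 states that $\mathcal E$ has a minimiser whenever a competitor exists, and they construct competitors for large areas. Their Theorem 1.3 states that minimisers are $C^{1,\alpha}$ up to the boundary for *some* $\alpha>0$. They expect that weaker data suffice, and that boundary regularity holds for all critical points.

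Without the area constraint, Schätzle [Sc] constructed branched solutions in $\mathbb R^m\cup\{\infty\}$ for smooth data. Existence under energy thresholds was proved by Novaga–Pozzetta [NP] and by Blatt–Schlierf [BS]. The latter also prove boundary $\varepsilon$-regularity estimates for smooth blow-up limits. Gulyak [Gu] constructed Willmore graphs of class $C^{1,\beta}$, $\beta<\alpha$, for small $C^{1,\alpha}$ data. Gao–Wang–Zhu [GWZ] treat a free boundary problem with small prescribed area.

### Setting

Let $D\subset\mathbb C$ be the unit disc and $\mathbb T=\partial D$. Let $\Gamma$ be a rectifiable Jordan curve, scaled to length $2\pi$, with arclength parametrisation $\gamma:\mathbb T\to\Gamma$. Put $\tau=\gamma'$. Let $\nu\perp\tau$ be a unit field, the prescribed outer conormal, and put $G_0=\nu\wedge\tau$. The boundary Gauss map of [DPR] is $\star G_0$. Our standing assumption is
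$$\tau,\nu\in H^{1/2}(\mathbb T).\tag{H}$$
By the trace theorem and Lemma 3, this says exactly that the data are attained by a Lipschitz $W^{2,2}$ immersion of a collar. It holds if $\tau,\nu\in C^{0,\alpha}$ with $\alpha>1/2$, and it allows $\tau$ and $\nu$ to be discontinuous.

Let $\mathbb G\subset\Lambda^2\mathbb R^m$ be the set of oriented 2-planes. Define $J$ linearly by $J_{a\wedge b}v=(a\cdot v)b-(b\cdot v)a$.

**Definition.** The class $\mathcal F$ consists of the maps $\Phi\in W^{1,2}(D,\mathbb R^m)$ for which there is $G\in W^{1,2}(D,\mathbb G)$ such that:

* (F1) $\Phi_y=J_G\Phi_x$ and $\Phi_x=-J_G\Phi_y$, that is, $\Phi$ is conformal with tangent plane $G$;
* (F2) $\Phi|_{\mathbb T}=\gamma\circ\sigma$ for an orientation-preserving homeomorphism $\sigma$ of $\mathbb T$;
* (F3) $G|_{\mathbb T}=G_0\circ\sigma$ almost everywhere.

By Lemma 5, each $\Phi\in\mathcal F$ is a branched immersion with a finite branch set $\mathcal B\subset\overline D$. We call $\Phi$ *critical* if, for some $c\in\mathbb R$, it is stationary for $\mathcal W+c\mathcal A$ under variations in $C_c^\infty(D\setminus\mathcal B,\mathbb R^m)$. Let $a(\Gamma)$ be the least area of a disc spanning $\Gamma$, in the sense of Douglas and Radó.

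### Results

**Theorem A (existence).** *Assume (H). For every $A>a(\Gamma)$, the set $\{\Phi\in\mathcal F:\mathcal A(\Phi)=A\}$ is non-empty and $\mathcal W$ attains its minimum on it. Every minimiser is critical.*

For $A<a(\Gamma)$ there is no competitor, and for $A=a(\Gamma)$ every competitor has $\mathcal W=0$. So the Poisson problem for discs is solvable whenever its constraints can be met.

**Theorem B (regularity).** *Assume (H) and $\tau,\nu\in C^{k-1,\alpha}$, where $k\ge1$ and $0<\alpha<1$. Then every critical $\Phi\in\mathcal F$ satisfies*
$$\Phi\in C^{1,\alpha}(\overline D),\qquad G\in C^{0,\alpha}(\overline D),$$
*and $\Phi$ is an immersion of class $C^{k,\alpha}$ on $\overline D\setminus\mathcal B$.*

This is optimal, since a $C^{k,\alpha}$ immersion has $\tau,\nu\in C^{k-1,\alpha}$. For the data of [DPR] we obtain every $\alpha<1$. For smooth data we obtain smoothness up to the boundary away from $\mathcal B$.

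The next theorem explains why Theorem A concerns $\mathcal W$ and why it permits boundary branch points. Let $e(A)$ be the infimum of $\mathcal E$ over $\mathcal F$ under the constraint $\mathcal A=A$, and $e_*(A)$ the infimum under $\mathcal A\le A$.

**Theorem C.**

1. *Assume (H) and $A>a(\Gamma)$. Then $e_*(A)$ is attained, and $e(A)$ is attained if $e(A)<e_*(A)+8\pi$. All these minimisers are critical.*
2. *Let $\Gamma$ be the unit circle in $\mathbb R^3$, with the data of the flat disc, and let $A\ge77\pi$. Then $e_*(A)=0$ and $e(A)=8\pi$, and $e(A)$ is not attained. The infimum in the class of [DPR] is also $8\pi$ and is not attained.*
3. *There are data in $\mathbb R^7$ with $\tau,\nu\in C^2$, and an area $A>a(\Gamma)$, for which every minimiser of $\mathcal W$ has a boundary branch point.*

Part 2 shows that the constant $8\pi$ in part 1 is sharp. It also shows that Theorem 1.2 of [DPR] does not hold as stated: in their compactness Lemma 3.9, area can be lost in a bubble. The surface in part 3 is a counterexample to the removability of boundary singularities asserted in the last lemma of their appendix.

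Theorem A rests on two facts. Losing area costs at least $4\pi$ of Willmore energy (Proposition 6). Adding any amount of area costs strictly less than $4\pi$ (Lemma 8).

## 2. The class $\mathcal F$

We use the basic theory of Hardy spaces $\mathcal H^p$ and of quasiconformal maps [LV], together with the following results.

* *Wente's lemma* [He]. If $u\in W^{1,2}_0(D)$ and $\Delta u=a_xb_y-a_yb_x$ with $a,b\in W^{1,2}$, then $u\in C^0(\overline D)$ and $\|u\|_\infty\le C\|\nabla a\|_2\|\nabla b\|_2$.
* *Hélein's lemma* [He, Lemma 5.1.4]. A map in $W^{1,2}(D,\mathbb G)$ with small Dirichlet integral has a positive orthonormal frame of class $W^{1,2}$.
* *Lifting* [BM]. A $W^{1,2}$ map from a bounded convex planar domain to $S^1$ equals $e^{i\beta}$ with $\beta\in W^{1,2}$. A map in $H^{1/2}(\mathbb T,S^1)$ equals $z^ne^{i\beta}$ with $n\in\mathbb Z$ and $\beta\in H^{1/2}$.

Condition (F1) gives $\Delta\Phi=J_{G_y}\Phi_x-J_{G_x}\Phi_y$. By (F2) and Wente's lemma, $\Phi\in C^0(\overline D)$ and
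$$\|\Phi\|_\infty\le\|\gamma\|_\infty+C\|\nabla G\|_2\|\nabla\Phi\|_2.\tag{1}$$

**Lemma 1.** *Assume (F1) and (F2). Then*
$$2\Phi_z=h\,e^{u_0}\,\mathbf f,\qquad \mathbf f=f_1-if_2,$$
*where $(f_1,f_2)\in W^{1,2}$ is a positive orthonormal frame of $G$, $u_0\in W_0^{1,2}\cap C^0(\overline D)$, and $0\not\equiv h\in\mathcal H^1$. The maps $\sigma^{\pm1}$ are absolutely continuous. If (F3) also holds, then as $r\to1$,*
$$(2z\Phi_z)(r\,\cdot)\longrightarrow zh\mathbf f=\sigma'\,(\nu-i\tau)\circ\sigma\quad\text{in }L^1(\mathbb T).\tag{2}$$

*Proof.* Cover $D$ by thin overlapping vertical strips. On each strip, Hélein's lemma and conformal invariance give a frame. Lift the transition between consecutive frames, extend the angle to the next strip, and rotate. This produces a global $W^{1,2}$ frame.

Put $\omega=f_2\cdot df_1$. By Hodge decomposition and a further rotation, we may assume $\omega=*du_0$ with $u_0\in W^{1,2}_0$. Since $d\omega=-df_1\wedge df_2$, Wente's lemma gives $u_0\in C^0(\overline D)$. (Wedges of vector-valued forms include the scalar product.)

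Let $b=e^{-u_0}\bar{\mathbf f}$. By (F1), $b\cdot d\Phi=h\,dz$ for some $h\in L^2$, and $2\Phi_z=he^{u_0}\mathbf f$. The tangential part of $d\bar{\mathbf f}$ is $-i\omega\bar{\mathbf f}$, and $-i\omega\wedge dz=du_0\wedge dz$. Hence $d(h\,dz)=db\wedge d\Phi=0$, so $h$ is holomorphic.

For smooth $a$, Stokes' theorem gives
$$\Big|\int_Dda\wedge d\Phi\Big|=\Big|\int_{\mathbb T}a\cdot d(\gamma\circ\sigma)\Big|\le2\pi\|a\|_\infty .$$
By approximation the bound holds for all $a\in W^{1,2}\cap L^\infty$. Taking $a=\psi b$ with $\psi\in C^\infty(\overline D)$, we get
$$\Big|\lim_{r\to1}\int_{|z|=r}\psi h\,dz\Big|\le C\|\psi\|_\infty .$$
So $h$ is the Poisson integral of a finite measure, and $h\in\mathcal H^1$.

Since $\Phi$ is not constant, $h\ne0$ almost everywhere on $\mathbb T$. Moreover $h(r\cdot)\to h$ in $L^1(\mathbb T)$, and the bounded maps $\mathbf f(r\cdot)$ converge in measure to the trace of $\mathbf f$. Thus $2z\Phi_z=r\Phi_r-i\Phi_\vartheta$, where $z=re^{i\vartheta}$, converges in $L^1$ to $zh\mathbf f$.

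It follows that $\gamma\circ\sigma$ is absolutely continuous with speed $|h|$. So $\sigma$ is absolutely continuous with $\sigma'=|h|>0$ almost everywhere, and $\sigma^{-1}$ is absolutely continuous too. Finally, (F3) identifies the real part in (2). ∎

Put $\rho=|\Phi_x|=|h|e^{u_0}$, $e_1=\Phi_x/\rho$ and $e_2=\Phi_y/\rho$. Then $\Phi\in W^{2,2}_{\rm loc}\cap W^{1,\infty}_{\rm loc}$, $d\mu=\rho^2dx\,dy$, and
$$\rho\,\mathrm{II}(e_i,e_1)=-J_{\partial_iG}e_2,\qquad \rho\,\mathrm{II}(e_i,e_2)=J_{\partial_iG}e_1.\tag{3}$$
In particular $\mathcal E=\int_D|\nabla G|^2$ and $\Delta\Phi=2\rho^2\vec H$.

**Lemma 2.** *Let $\Psi\in C^0(\overline D)\cap W^{1,2}$ satisfy $0<|\nabla\Psi|^2\le C|\Psi_x\wedge\Psi_y|$ almost everywhere, and let its tangent plane $G$ be in $W^{1,2}$. Suppose (F2) and (F3) hold with $\sigma^{\pm1}$ absolutely continuous. Then a quasiconformal reparametrisation of $\Psi$ lies in $\mathcal F$ and has the same $\mathcal A,\mathcal W,\mathcal E$.*

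*Proof.* The measurable Riemann mapping theorem gives a quasiconformal $\psi:D\to D$ such that $\Psi\circ\psi$ is conformal. Composition with $\psi$ is bounded on $W^{1,2}$, so (F1) and (F2) hold. By Lemma 1, $\sigma\circ\psi$, and hence $\psi|_{\mathbb T}$, preserves null sets in both directions. Approximating $G$ by smooth vector-valued maps now shows that the trace of $G\circ\psi$ is $G_0\circ\sigma\circ\psi$. The three integrals are invariant under change of variables. ∎

Fix an even mollifier $\varphi\ge0$ supported in $[-1,1]$, and put $\varphi_t=t^{-1}\varphi(\cdot/t)$.

**Lemma 3.** *There is $c_0>0$ with $|\gamma(s)-\gamma(s')|\ge c_0\operatorname{dist}(s,s')$. For small $t_0$, the maps*
$$X^\pm(s,t)=\varphi_t*\gamma(s)\mp t\,\varphi_t*\nu(s),\qquad 0<t\le t_0,$$
*are smooth, Lipschitz, uniformly immersed and of class $W^{2,2}$. At $t=0$ they have boundary $\Gamma$ and outer conormal $\pm\nu$. The curves $X^\pm(\cdot,t_0)$ are disjoint from $\Gamma$.*

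*Proof.* Since $H^{1/2}\subset VMO$, the mean oscillations of $\tau$ and $\nu$ on short arcs tend uniformly to zero. So their averages $\bar\tau,\bar\nu$ on short arcs are almost orthonormal. Together with the injectivity of $\gamma$, this gives $c_0$.

The differential of $X^\pm$ is $(\varphi_t*\tau,\mp\varphi_t*\nu)$ plus terms $\psi_t*\tau$ and $\psi_t*\nu$, where $\psi\in C_c^\infty$ and $\int\psi=0$. These extra terms tend uniformly to zero as $t\to0$. For $g\in H^{1/2}$ and any $\psi\in C_c^\infty$, the function $\psi_t*g(s)$ is in $W^{1,2}$ and has trace $(\int\psi)g$. This proves all claims but the last.

We have $|X^\pm(s,t)-\gamma(s)|\le2t$. So $X^\pm(s,t)=\gamma(s')$ would force $|s-s'|\le2t/c_0$. In that range, uniformly,
$$X^\pm(s,t)-\gamma(s')=(s-s')\bar\tau\mp t\bar\nu+o(t)\neq0 .\qquad∎$$

Let $\Phi\in\mathcal F$ and let $Y$ be a smooth vector field on $\mathbb R^m$. Integrating by parts on $|z|<r$ and using (2), we obtain
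$$\int(\operatorname{div}_GY+2\vec H\cdot Y)\,d\mu=\int_\Gamma Y\cdot\nu.\tag{4}$$
Following Simon [Si], take $Y=Y_{p,r}(x)=(x-p)/(|x-p|^2+r^2)$. Then
$$\operatorname{div}_GY=2r^2(|x-p|^2+r^2)^{-2}+2|Y^\perp|^2 .$$
Completing the square gives
$$\int\frac{2r^2\,d\mu}{(|\Phi-p|^2+r^2)^2}\le\frac12\mathcal W(\Phi)+\int_\Gamma Y_{p,r}\cdot\nu.\tag{5}$$

**Lemma 4.** *For $\Phi\in\mathcal F$, the map $\sigma$ extends to a quasiconformal self-map of $D$. Its dilatation is bounded in terms of the data and an upper bound for $\mathcal W(\Phi)$.*

*Proof.* Let $p\in\Gamma$. The computation leading to (5), applied to the collar $X^-$, gives
$$\int_\Gamma Y_{p,r}\cdot\nu\le\frac12\mathcal W(X^-)+\int_{X^-(\cdot,t_0)}\frac{ds}{|x-p|}\le C .$$
Hence (5) yields
$$\mu\{|\Phi-p|<r\}\le C(1+\mathcal W(\Phi))\,r^2\qquad(p\in\Gamma,\ r>0).\tag{6}$$

We now use a modulus argument of the kind found in [LW]. For disjoint arcs $I,I'\subset\mathbb T$, let $M(I,I')$ be the least Dirichlet integral on $D$ of a function equal to $0$ on $I$ and $1$ on $I'$.

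Suppose $M(I,I')=1$, and let $I$ be the shorter arc, of length $\ell$. The four endpoints are a Möbius image of the vertices of a square, so $\operatorname{dist}(I,I')\ge\ell/C$. By Lemma 3, $\operatorname{dist}(\gamma(I),\gamma(I'))\ge c_1\ell$. The test function $\min\{1,\operatorname{dist}(\Phi,\gamma(I))/(c_1\ell)\}$ and (6) give
$$M(\sigma^{-1}I,\sigma^{-1}I')\le C(1+\mathcal W(\Phi)).$$
The complementary pair of arcs has the reciprocal modulus, so we get a lower bound as well. This is the Beurling–Ahlfors condition for $\sigma^{-1}$, and the lemma follows. ∎

Consequently, composition with $\sigma$ is bounded on $H^{1/2}$. It also preserves the pairing $\int_{\mathbb T}a\,db$, which equals $\int_Dda\wedge db$ for any $W^{1,2}$ extensions. Define the total geodesic curvature of the data by $\kappa=\int_{\mathbb T}\tau\cdot d\nu$.

**Lemma 5.** *For $\Phi\in\mathcal F$ we have $2\Phi_z=P\,e^u\,\mathbf g$. Here $P$ is a polynomial, $u\in W^{1,2}(D)\cap C^0(D)$, and $\mathbf g=g_1-ig_2$ for a $W^{1,2}$ frame of $G$. The zeros of $P$ on $\mathbb T$ have even order. Let $N$ be the number of zeros in $D$ plus half the number on $\mathbb T$, counted with multiplicity. Then the Gauss curvature $K$ satisfies*
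$$\int K\,d\mu=2\pi(N+1)-\kappa,\qquad\text{and so}\qquad \mathcal E=4\mathcal W-4\pi(N+1)+2\kappa.\tag{7}$$

We define $\mathcal B=\{P=0\}\cap\overline D$. Since $K\le|\vec H|^2$, we have $2\pi(N+1)\le\mathcal W+\kappa$. In particular, $\mathcal B$ is empty if $\mathcal W+\kappa<4\pi$.

*Proof.* By (2) and Lemma 4,
$$zh/|h|=\tfrac12\bar{\mathbf f}\cdot(\nu-i\tau)\circ\sigma\in H^{1/2}(\mathbb T,S^1).$$
Write this map as $z^{N+1}e^{i\beta}$ with $N\in\mathbb Z$ and $\beta\in H^{1/2}$. Let $\xi\in W^{1,2}(D)$ be holomorphic with $\operatorname{Im}\xi=\beta$ on $\mathbb T$. Its boundary values are in $VMO$, so $e^{-\xi}\in\mathcal H^1$.

Thus $P=he^{-\xi}$ is in the Hardy space $\mathcal H^{1/2}$, and $z^{-N}P\ge0$ almost everywhere on $\mathbb T$. As in [NN], factor $P=BF^2$ with $B$ a Blaschke product and $F\in\mathcal H^1$. Then $z^{-N}BF=\bar F$ on $\mathbb T$. Comparing Fourier coefficients shows that $N\ge0$ and that $F$ and $BF$ are polynomials of degree at most $N$.

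So $P$ is a polynomial, and $z^{-N}P$ is a non-negative trigonometric polynomial. Its zeros on $\mathbb T$ have even order. The identity $P(z)=z^{2N}\overline{P(1/\bar z)}$ shows that $N$ is the count in the statement.

Put $u=u_0+\operatorname{Re}\xi$ and $\mathbf g=e^{i\operatorname{Im}\xi}\mathbf f$. On $\mathbb T$ we have $(\nu-i\tau)\circ\sigma=z^{N+1}\mathbf g$. Hence
$$\kappa=2\pi(N+1)+\int_{\mathbb T}g_2\cdot dg_1=2\pi(N+1)-\int_Ddg_1\wedge dg_2 .$$
Finally, $dg_1\wedge dg_2=K\,d\mu$ and $|\mathrm{II}|^2=4|\vec H|^2-2K$. ∎

## 3. Compactness and the cost of losing area

**Proposition 6.** *Let $\Phi_j\in\mathcal F$, and suppose that $\mathcal A(\Phi_j)$, $\mathcal W(\Phi_j)$, $\mathcal E(\Phi_j)$ converge to finite limits $A,W,E$. Then there is $\Phi\in\mathcal F$ with $\mathcal A(\Phi)\le A$, $\mathcal W(\Phi)\le W$ and $\mathcal E(\Phi)\le E$. If $\mathcal A(\Phi)<A$, then*
$$\mathcal W(\Phi)+4\pi\le W,\qquad \mathcal E(\Phi)+8\pi\le E .$$

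*Proof.* **The limit.** Compose with Möbius maps so that each $\sigma_j$ fixes three given points. By Lemma 4, after passing to a subsequence, the quasiconformal extensions of $\sigma_j$ converge uniformly to a quasiconformal homeomorphism. Call its boundary map $\sigma$.

By (1), the $\Phi_j$ are uniformly bounded. We may assume $(\Phi_j,G_j)\to(\Phi,G)$ weakly in $W^{1,2}$ and almost everywhere. Condition (F1) is linear in $\nabla\Phi$, so it passes to the limit. So does (F2), and Lemma 1 applies to $\Phi$.

The operators $g\mapsto g\circ\sigma_j$ and $g\mapsto g\circ\sigma$ are uniformly bounded on $H^{1/2}$. Approximating $G_0$ by smooth maps, we get $G_0\circ\sigma_j\to G_0\circ\sigma$ in $L^2$. Hence (F3) holds and $\Phi\in\mathcal F$.

Since $\Delta\Phi_j$ is bounded in $L^1$, the gradients converge in $L^1_{\rm loc}$, and we may assume they converge almost everywhere. As $\rho>0$ almost everywhere, the frames $(e_1,e_2)$ converge almost everywhere too. By (3), the components of $\rho_j\mathrm{II}_j$ converge weakly in $L^2$. So $\mathcal A$, $\mathcal W$ and $\mathcal E-2\mathcal W=\int|\mathrm{II}^\circ|^2d\mu$ are lower semicontinuous, where $\mathrm{II}^\circ$ is the trace-free part. It remains to show that $\mathcal A(\Phi)<A$ implies $W-\mathcal W(\Phi)\ge4\pi$.

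**The lost area.** Let $V_j$ and $V_\Phi$ be the integral varifolds induced by $\Phi_j$ and $\Phi$. The $V_j$ have uniformly bounded supports and masses, and by (4) uniformly bounded first variations. By Allard's compactness theorem [Al], a subsequence converges to an integral varifold $V$. Fatou's lemma gives $V\ge V_\Phi$. So $V'=V-V_\Phi$ is a compactly supported integral varifold of mass $A-\mathcal A(\Phi)>0$.

Put $\mathbf h_j=\rho_j\vec H_j$ and $\mathbf h=\rho\vec H$, and let $Y$ be a smooth vector field. The boundary terms in (4) are the same for $\Phi_j$ and $\Phi$, so
$$\delta V'(Y)=-2\lim\int_D\big(Y(\Phi_j)\cdot\mathbf h_j\rho_j-Y(\Phi)\cdot\mathbf h\rho\big).$$
Now $Y(\Phi_j)\to Y(\Phi)$ boundedly almost everywhere, while $\mathbf h_j\rightharpoonup\mathbf h$ and $\rho_j\rightharpoonup\rho$ in $L^2$. Therefore
$$\delta V'(Y)=-2\lim\int_DY(\Phi_j)\cdot(\mathbf h_j-\mathbf h)(\rho_j-\rho).$$
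For the same reasons,
$$\|\mathbf h_j-\mathbf h\|_2^2\to W-\mathcal W(\Phi),\qquad \int_D|Y(\Phi_j)|^2(\rho_j-\rho)^2\to\int|Y|^2d\|V'\| .$$
By Cauchy–Schwarz, $V'$ has generalised mean curvature in $L^2$, no boundary term, and Willmore energy at most $W-\mathcal W(\Phi)$. Every non-zero compactly supported integral 2-varifold of this kind has Willmore energy at least $4\pi$ [KS2, Appendix]. ∎

## 4. Proof of Theorem A

Fix a smooth radial cut-off $\chi$ on $\mathbb R^2$, equal to $1$ on $B_{1/2}$ and compactly supported in $B_1$. Competitors are reparametrised by Lemma 2 without further comment.

**Lemma 7.** *For every $A>a(\Gamma)$ there is $\Phi\in\mathcal F$ with $\mathcal A(\Phi)<A$ that is a smooth immersion on some open set.*

*Proof.* Let $\Upsilon$ be a Douglas–Radó solution. It is harmonic, so the curves $\Upsilon(r\,\cdot)$ have length at most $2\pi$. For $r$ near $1$ and $t_1$ small, this curve is uniformly close to $X^+(\cdot,t_1)$ after a smooth reparametrisation.

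Join the two curves by straight segments. The area of this annulus is at most the uniform distance times the sum of the two lengths, so it is small. Together with the collar $X^+|_{t\le t_1}$ and the disc $\Upsilon|_{|z|\le r}$, it forms a Lipschitz disc of area less than $A$. Mollify this disc away from the boundary.

By Whitney's theorem [Wh], a $C^1$-small perturbation away from the boundary makes the map an immersion if $m\ge4$. If $m=3$, it makes it an immersion except at finitely many cross-caps.

In suitable smooth coordinates in the source and target, a cross-cap is $(z^2,\operatorname{Re}z)$. Replace it by $(z^2,(1-\chi(z/\delta))\operatorname{Re}z)$. This changes the area by $O(\delta^2)$. The new map is immersed for $z\neq0$. Near $0$ it is a smooth immersion composed with $z^2$, so it has bounded distortion and a Lipschitz tangent plane. Lemma 2 therefore applies. ∎

The next lemma is a strict gluing inequality in the spirit of Bauer–Kuwert [BK]. Catenoidal necks were used in a similar way for closed surfaces by Müller–Röger [MüR].

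**Lemma 8.** *Let $\Phi\in\mathcal F$ be a smooth immersion on some open set, and let $A>\mathcal A(\Phi)$. Then there is $\Psi\in\mathcal F$ with $\mathcal A(\Psi)=A$ and $\mathcal W(\Psi)<\mathcal W(\Phi)+4\pi$.*

*Proof.* After a rigid motion, a small piece of $\Phi$ is the graph of a smooth map $u_+$ from a disc in $\mathbb R^2$ to $\mathbb R^{m-2}$, with $u_+(0)=0$ and $\nabla u_+(0)=0$. Choose a unit vector $\mathbf n\in\mathbb R^{m-2}$ with $\Delta u_+(0)\cdot\mathbf n\ge0$.

Define $R_0$ by $4\pi R_0^2=A-\mathcal A(\Phi)$, and let $R\in[R_0/2,2R_0]$. Consider the sphere in $\mathbb R^2\times\mathbb R\mathbf n$ with centre $-R\mathbf n$ and radius $R$. Near $0$ it is the graph of $u_-=(\sqrt{R^2-|x|^2}-R)\mathbf n$, and $\Delta u_-(0)=-2\mathbf n/R$.

Fix $t,\delta\in(0,\frac12)$. For small $\ell>0$, put $\varepsilon=t\ell^2$ and $b(r)=\varepsilon\operatorname{arcosh}(r/\varepsilon)$. On $\varepsilon\le|x|\le\ell$ define
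$$v_\pm(x)=\Big(1-\chi\big(\tfrac{x}{\delta\ell}\big)\Big)u_\pm(x)\pm\chi\big(\tfrac x\ell\big)\big(b(|x|)-b(\ell)\big)\mathbf n .$$
Replace the graphs of $u_\pm$ over $B_\ell$ by those of $v_\pm$, and translate the modified sphere by $-2b(\ell)\mathbf n$.

Over $\varepsilon\le|x|\le\delta\ell/2$ the two sheets are now $(\pm b(|x|)-b(\ell))\mathbf n$. These are the two halves of a catenoid. They join smoothly and contribute nothing to $\mathcal W$. The resulting connected sum is a disc $\Psi_R\in\mathcal F$.

Let $q_\pm$ be the quadratic Taylor polynomials of $u_\pm$, and put $L(y)=\chi(y)\log|y|$. As $\ell\to0$,
$$\ell^{-2}v_\pm(\ell y)\to(1-\chi(y/\delta))q_\pm(y)\pm tL(y)\mathbf n\quad\text{in }C^2(\{\delta/2\le|y|\le1\}),$$
uniformly in $R$. The slopes of $v_\pm$ tend to zero on the corresponding annuli, so the Willmore integrand is $\frac14|\Delta v_\pm|^2+o(1)$ there.

Away from the origin, $\Delta L$ is supported in $\frac12\le|y|\le1$, and its integral over that annulus is $-2\pi$. Hence
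$$\lim_{\ell\to0}\frac{\mathcal W(\Psi_R)-\mathcal W(\Phi)-4\pi}{\ell^2}\le-\pi t\,(\Delta q_+-\Delta q_-)\cdot\mathbf n+C(t^2+\delta^2)\le-\frac{\pi t}{R_0}+C(t^2+\delta^2).$$
Choose $t$ and then $\delta$ to make the right side negative. For small $\ell$, the strict energy inequality then holds for all $R\in[R_0/2,2R_0]$.

The area $\mathcal A(\Psi_R)=\mathcal A(\Phi)+4\pi R^2+O(\ell^2)$ is continuous in $R$, so it equals $A$ for some $R$. ∎

**Minimisers are critical.** By Lemma 2, small variations in $C_c^\infty(D\setminus\mathcal B)$ are allowed. If $\vec H\equiv0$, then $\Phi$ is critical with $c=0$. Otherwise the first variation of area is non-zero, and the Lagrange multiplier rule applies. The same holds for minimisers of $\mathcal E$, by (7): the integer $N$ depends continuously on such a variation and so is constant.

We also use the interior regularity theorem of Rivière [Ri], in its area-constrained form [MR, Theorem I.2 and Remark I.4]. It states that a conformal $W^{2,2}$ immersion with bounded $\log\rho$ that is stationary for $\mathcal W+c\mathcal A$ is smooth. Thus critical maps are smooth on $D\setminus\mathcal B$.

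**Proof of Theorem A.** Lemmas 7 and 8 show that the class is non-empty. Let $w(A)$ be the infimum of $\mathcal W$ at area $A$. We claim that
$$w(A)\le\mathcal W(\Psi)+4\pi\quad\text{for every }\Psi\in\mathcal F\text{ with }\mathcal A(\Psi)<A.\tag{8}$$

Choose a disc $B\Subset D$ whose closure contains no branch point of $\Psi$. Let $0\le\eta\le1$ be a cut-off supported in $B$ and equal to $1$ on a smaller disc. With a mollifier $\varphi$ on $\mathbb R^2$, put
$$\Psi_\varepsilon(z)=\int\Psi(z-\varepsilon\eta(z)y)\varphi(y)\,dy .$$
Then $\Psi_\varepsilon\to\Psi$ in $W^{2,2}(B)$.

On $B$, the gradient $\nabla\Psi$ takes values in a compact set of matrices of rank two. By Poincaré's inequality, the distance of $\nabla\Psi_\varepsilon(z)$ from this set is at most $C\|\nabla^2\Psi\|_{L^2(B_\varepsilon(z))}+C\varepsilon$, which tends to zero uniformly. So $\Psi_\varepsilon$ is a competitor that is smooth on an open set, and its area and energy converge to those of $\Psi$. Lemma 8 gives (8).

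Now take a minimising sequence at area $A$. By (7), $\mathcal E$ is bounded along it, so Proposition 6 applies to a subsequence and gives a limit $\Phi$.

Suppose $\mathcal A(\Phi)<A$. Then $\mathcal W(\Phi)+4\pi\le w(A)$. By (8), $\Phi$ minimises $\mathcal W$ at its own area, so it is smooth on $D\setminus\mathcal B$. Lemma 8 now gives $w(A)<\mathcal W(\Phi)+4\pi$, a contradiction. Hence $\mathcal A(\Phi)=A$, and $\Phi$ is a minimiser. ∎

## 5. Estimates for graphs

We use the following estimate of Kuwert–Schätzle [KS1, Theorem 2.10]. Let $f:\Sigma\to\mathbb R^m$ be a smooth immersion, and let $\mathbf W$ be the Euler–Lagrange operator of $\mathcal W$ at $f$. Suppose $\Sigma_R=f^{-1}(B_R(p))\Subset\Sigma$ and $\|\mathrm{II}\|_{L^2(\Sigma_R)}\le\varepsilon_0(m)$. Then
$$\|\mathrm{II}\|^2_{L^\infty(\Sigma_{R/2})}\le C\big(\|\mathbf W\|_{L^2(\Sigma_R)}+R^{-2}\|\mathrm{II}\|_{L^2(\Sigma_R)}\big)\|\mathrm{II}\|_{L^2(\Sigma_R)} .$$
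For a critical point of $\mathcal W+c\mathcal A$ we have $|\mathbf W|\le C|c||\vec H|$. If $|c|R^2\le1$, it follows that
$$R\,\|\mathrm{II}\|_{L^\infty(\Sigma_{R/2})}\le C\|\mathrm{II}\|_{L^2(\Sigma_R)}.\tag{9}$$

For the graph of $v:\Omega\to\mathbb R^{m-2}$,
$$\mathcal W+c\mathcal A=\int \mathfrak a(\nabla v)[\nabla^2v,\nabla^2v]+c\,\mathfrak j(\nabla v).$$
Here $\mathfrak a$ and $\mathfrak j$ are smooth and even, and $\mathfrak a(0)[\nabla^2v,\nabla^2v]=\frac14|\Delta v|^2$. So a critical graph with $|\nabla v|\le1$ satisfies, for all $\psi\in C_c^\infty(\Omega)$,
$$\Big|\int\Delta v\cdot\Delta\psi\Big|\le C\int|\nabla v|\Big(|\nabla^2v||\nabla^2\psi|+|\nabla^2v|^2|\nabla\psi|+|c||\nabla\psi|\Big).\tag{10}$$

**Lemma 9.** *There is $\varepsilon_1>0$ with the following property. If $v$ is a smooth critical graph on $B_r$ with $|c|r^2\le1$, $\|\nabla^2v\|_2\le\varepsilon_1$ and $|\nabla v|\le M\le\varepsilon_1$, then $r|\nabla^2v(0)|\le CM$.*

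*Proof.* Scale to $r=1$ and take $\psi=\chi^4(v-v(0))$ in (10). We have $|\nabla\psi|\le CM$, $|\nabla^2\psi-\chi^4\nabla^2v|\le CM\chi^2$, and $\int\Delta v\cdot\Delta\psi=\int\nabla^2v:\nabla^2\psi$. Therefore
$$\int\chi^4|\nabla^2v|^2\le CM\int\chi^2|\nabla^2v|+CM\int\chi^4|\nabla^2v|^2+CM^2 .$$
Absorbing terms gives $\|\nabla^2v\|_{L^2(B_{1/2})}\le CM$. Now apply (9). ∎

The next lemma is the boundary $\varepsilon$-regularity estimate. Hardy's inequality makes the nonlinearity a small perturbation of $\Delta^2$ in $W^{2,p}$ with $p<2$. Related weighted estimates appear in [MMS, Gu].

**Lemma 10.** *For $0<\alpha<1$ there are $\varepsilon,C>0$ with the following property. Let $\Omega=\{|x_1|<2,\ g(x_1)<x_2<2\}$ with $\|g\|_{C^{1,\alpha}}\le\varepsilon$. Let $v\in C^\infty(\Omega)\cap C^1(\overline\Omega)$ be a critical graph with $|c|\le1$, $\|\nabla^2v\|_2\le\varepsilon$ and*
$$M:=\|\nabla v\|_\infty+[\nabla v]_{\alpha,\operatorname{graph}g}\le\varepsilon .$$
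*Then $[\nabla v]_{\alpha,\Omega\cap B_{1/8}}\le CM$.*

*Proof.* Fix $1<p<\min\{2,1/(1-\alpha)\}$, and let $\mathbb H=\{(s,t):t>0\}$.

**Flattening.** On $Q=(-1,1)\times(0,1)$ put
$$F(s,t)=(s,\,t+\varphi_t*g(s)),\qquad \tilde v=v\circ F,\qquad b=\varphi_t*\tilde v(\cdot,0)+t\,\varphi_t*\tilde v_t(\cdot,0).$$
Standard mollifier estimates give
$$\|\nabla F-I\|_{C^{0,\alpha}}\le C\varepsilon,\quad|\nabla^2F|\le C\varepsilon t^{\alpha-1},\quad\|\nabla b\|_{C^{0,\alpha}}\le CM,\quad|\nabla^2b|\le CMt^{\alpha-1}.$$
The function $w=\tilde v-b$ lies in $W^{2,p}(Q)$, and $w$ and $\nabla w$ vanish at $t=0$. By Lemma 9, $t|\nabla^2v|\circ F\le CM$. Hence
$$|w|/t+|\nabla w|+t|\nabla^2w|\le CM.\tag{11}$$

Write $\Lambda\psi=|\nabla^2\psi|+|\nabla\psi|/t+|\psi|/t^2$. The chain rule gives
$$|(\nabla^2v)\circ F-\nabla^2w|\le C\varepsilon|\nabla^2w|+CMt^{\alpha-1},\qquad|\nabla^2(\psi\circ F^{-1})\circ F-\nabla^2\psi|\le C\varepsilon\Lambda\psi .$$
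Test (10) with $\psi\circ F^{-1}$. In the quadratic term, bound one factor $|\nabla^2v|$ by $CM/t$. We obtain
$$\Big|\int\Delta w\cdot\Delta\psi\Big|\le C\int\big(\varepsilon|\nabla^2w|+Mt^{\alpha-1}\big)\Lambda\psi.\tag{12}$$

Replace $w$ by $\chi w$. By (11), all commutator terms are bounded by $CM\int\Lambda\psi$. So we may assume that $w$ is supported in $B_1$ and that (12) holds for all $\psi\in C_c^\infty(\mathbb H)$.

**Iteration.** Hardy's inequality gives $\|\Lambda\psi\|_{p'}\le C\|\nabla^2\psi\|_{p'}$. Fix a smooth bounded domain $\Omega_0$ with $B_3\cap\mathbb H\subset\Omega_0\subset\mathbb H$. The operator $\Delta^2:W_0^{2,p}(\Omega_0)\to W^{-2,p}(\Omega_0)$ is an isomorphism [GGS, Chapter 2]. So (12) gives $\|\nabla^2w\|_p\le CM$ when $\varepsilon$ is small.

For $x\in B_1\cap\overline{\mathbb H}$ and $r\le1$, put $U_r=B_r(x)\cap\mathbb H$ and $I(r)=\|\nabla^2w\|_{L^p(U_r)}$. By (12) and the Hahn–Banach theorem, $\Delta^2w=\operatorname{div}\operatorname{div}f$ in $U_r$, where
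$$\|f\|_p\le C\big(\varepsilon I(r)+Mr^{\alpha-1+2/p}\big).$$
Extend $f$ by zero, and solve $\Delta^2w_1=\operatorname{div}\operatorname{div}f$ in $W_0^{2,p}(\Omega_0)$. Then $\|\nabla^2w_1\|_p\le C\|f\|_p$.

The difference $w_2=w-w_1$ is biharmonic in $U_r$ and has zero Cauchy data on $t=0$. Hence
$$\sup_{U_{r/2}}|\nabla^2w_2|\le Cr^{-2/p}\|\nabla^2w_2\|_{L^p(U_r)} .$$
For $\delta<\frac12$ it follows that
$$I(\delta r)\le C(\delta^{2/p}+\varepsilon)I(r)+CMr^{\alpha-1+2/p}.$$
Choose $\delta$ and then $\varepsilon$ so that $C(\delta^{2/p}+\varepsilon)\le\frac12\delta^{\alpha-1+2/p}$. Iteration gives $I(r)\le CMr^{\alpha-1+2/p}$.

Morrey's growth theorem yields $[\nabla w]_\alpha\le CM$. The bounds for $b$ and $F$ finish the proof. ∎

## 6. Proof of Theorem B

Let $\Phi$ be critical. Recall that it is smooth on $D\setminus\mathcal B$.

### Step 1. Continuity of the tangent plane at the boundary

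Put $d(z)=\operatorname{dist}(z,\mathbb T\cup\mathcal B)$. We claim that
$$d(z)|\nabla G(z)|\to0\quad\text{as }d(z)\to0.\tag{13}$$

Since $h=Pe^\xi$ with $\xi'\in L^2$, we have $|h'/h|\le C/d$. So $h/h(z)=1+O(\delta)$ on $B=B_{\delta d(z)}(z)$, where $\delta$ is small and fixed. The function $u_0$ is uniformly continuous. By Poincaré's inequality, the $L^4$ mean oscillation of $\mathbf f$ on $B$ tends to zero as $d(z)\to0$.

Put $R=\frac14\delta d(z)\rho(z)$. By Morrey's inequality, for small $d(z)$ the map $\Phi-\Phi(z)$ differs on $B$ by at most $R$ from a conformal linear map with factor $\rho(z)$. Thus $|\Phi-\Phi(z)|\ge3R$ on $\partial B$. Also $R^2\le C\mu(B)\to0$. Now (9) gives $d(z)|\nabla G(z)|\le C\|\nabla G\|_{L^2(B)}$, which proves (13).

Let $z$ be near $\mathbb T$, and write $d=d(z)$. By the Poincaré and trace inequalities, the mean of $G$ on $B_{d/2}(z)$ and the mean of $G_0\circ\sigma$ on $\mathbb T\cap B_{2d}(z)$ differ by at most $C\|\nabla G\|_{L^2(D\cap B_{2d}(z))}$. Since $G_0\circ\sigma$ is continuous, (13) shows that $G$ is continuous at every point of $\mathbb T$. Qing [Q] used this type of argument for harmonic maps.

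### Step 2. Rescaling

Fix $z_0\in\mathbb T\cup\mathcal B$. Use a Möbius coordinate centred at $z_0$ in which $D$ coincides near $0$ with $U=\mathbb H$ or $U=\mathbb C$. By Lemma 5, near $0$ we can write
$$2\Phi_z=z^{\theta-1}e^u\mathbf g,\qquad u,\mathbf g\in W^{1,2}.$$
The integer $\theta\ge1$ is odd if $U=\mathbb H$. Put $U^*=\overline U$ if $\theta=1$, and $U^*=\overline U\setminus\{0\}$ otherwise.

Let $u_r$ be the mean of $u$ on $U\cap B_r$, and let $s_r=r^\theta e^{u_r}/\theta$. The Dirichlet integrals of $u$ and $\mathbf g$ on $U\cap B_r$ tend to zero as $r\to0$. Hence $u_{2r}-u_r\to0$, and
$$s_r=r^{\theta+o(1)}.\tag{14}$$
By the Poincaré and Moser–Trudinger inequalities, there are rotations $O_r$ such that
$$\Phi^r(z):=s_r^{-1}O_r\big(\Phi(rz)-\Phi(0)\big)\longrightarrow(z^\theta,0).$$
The convergence holds in $W^{1,q}$ on bounded subsets of $U$ for every $q<\infty$, and hence uniformly on such sets. The map $\Phi^r$ is critical with multiplier $cs_r^2\to0$.

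By Step 1, the tangent planes of $\Phi^r$ converge to the horizontal plane locally uniformly on $U^*$. Adjust $O_r$ by $o(1)$ so that the tangent plane at $z=i$ is exactly horizontal. Write $\Phi^r=(\zeta_r,y_r)\in\mathbb R^2\times\mathbb R^{m-2}$. Let $S_r$ be the slope of the tangent plane, so that $dy_r=S_r\,d\zeta_r$.

We claim that for compact $K\subset U^*$, a compact neighbourhood $K'$ of $K$ in $U^*$, and small $r$,
$$\|\Phi^r\|_{C^{1,\alpha}(K)}\le C,\qquad[S_r]_{\alpha,K}\le C\big(\sup_{K'}|S_r|+s_r^\alpha\big).\tag{15}$$
Moreover, $\Phi^r$ is an immersion on $K$.

It suffices to work in a small disc or half-disc about a point $z_1\in K$, on which $z^\theta$ is injective. We treat a half-disc. For a disc the argument is the same, with Lemma 9 in place of Lemma 10.

The flat side is mapped homeomorphically onto an arc of the rescaled curve. This arc has bounded length by Lemma 3, and the $C^{0,\alpha}$ seminorms of $\tau$ and $\nu$ on it are $O(s_r^\alpha)$. So its projection is the graph of a function $g_r$ that tends to zero in $C^{1,\alpha}$.

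In the interior, $\zeta_r$ is an orientation-preserving local diffeomorphism that is uniformly close to $z^\theta$. By degree theory, in a fixed neighbourhood of $z_1^\theta$, each point above the graph of $g_r$ has exactly one preimage and each point below has none. Since $\zeta_r$ is open in the interior, points on the graph have no interior preimage.

Thus $\Phi^r$ parametrises a graph $v_r$ over the region above $g_r$. This graph is $C^1$ up to the boundary, by Step 1. After a fixed translation and dilation, Lemma 10 applies and gives
$$[\nabla v_r]_\alpha\le C\big(\sup_{K'}|S_r|+s_r^\alpha\big).$$

The map $\zeta_r$ is conformal for the metric $\delta_{ij}+\partial_iv_r\cdot\partial_jv_r$. We now use the theorems of Korn–Lichtenstein and Kellogg–Warschawski. Together they say that a conformal parametrisation of a $C^{l,\alpha}$ domain with a $C^{l-1,\alpha}$ metric, $l\ge1$, is a $C^{l,\alpha}$ diffeomorphism up to the boundary, with local estimates. The case $l=1$ proves (15) and the immersion property.

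### Step 3. Unbranched boundary points

If $\theta=1$, then (15) proves the theorem near $z_0$ for $k=1$.

Let $k\ge2$. Then Step 2 applies with every exponent $\beta<1$, so the local graph $v$ is $C^{1,\beta}$. Let $d$ denote the distance to the boundary of its domain. Lemma 9, applied over the tangent plane at each point, gives $|\nabla^2v|\le Cd^{\beta-1}$. Hence $\nabla^2v\in L^q$ for all $q<\infty$.

The Euler–Lagrange equation has the form
$$\int\mathfrak a(\nabla v)[\nabla^2v,\nabla^2\psi]=\int f\cdot\nabla\psi .$$
Here $f$ is a smooth function of $(\nabla v,\nabla^2v)$, with $|f|\le C(1+|\nabla^2v|^2)$. We regard this as a strongly elliptic linear system for $v$ and apply the Schauder theory for weak solutions [Mo, §6.4].

That theory gives $v\in C^{l,\alpha}$ locally up to the boundary, for $l\ge2$, under these assumptions:

* the boundary is $C^{l,\alpha}$, and the Cauchy data are those of a $C^{l,\alpha}$ function;
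* the coefficients are $C^{l-2,\alpha}$;
* $f\in L^q$ for large $q$ if $l=2$, and $f\in C^{l-3,\alpha}$ if $l\ge3$.

Applying it successively for $l=2,\dots,k$ gives $v\in C^{k,\alpha}$. The regularity of conformal parametrisations then gives $\Phi\in C^{k,\alpha}$ near $z_0$.

### Step 4. Branch points

Let $\theta\ge2$. Let $\omega(r)$ be the oscillation of $G$ on $\overline U\cap\{r/2\le|z|\le2r\}$. By Step 1, $\omega(r)\to0$. We will prove that
$$\omega(r)\le Cr^\alpha\quad\text{for dyadic }r\le r_0.\tag{16}$$

This finishes the proof. Indeed, by (14) we have $s_r\le Cr^{1+\alpha}$. So (15) and (16) bound the $C^{0,\alpha}$ seminorms of $G$ and $\nabla\Phi$ uniformly on dyadic annuli. They also show that $G$ has a limit $G(0)$ and that $|G(z)-G(0)|+|\nabla\Phi(z)|\le C|z|^\alpha$.

Suppose (16) fails. Let $r_j$ maximise $\omega(r)/(r^\alpha+j^{-1}r^{-\alpha})$ over dyadic $r\le r_0$, and put $\omega_j=\omega(r_j)$. The maxima tend to infinity. Hence $r_j\to0$ and $r_j^\alpha=o(\omega_j)$, and so $s_{r_j}^\alpha=o(\omega_j)$. By maximality,
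$$\omega(tr_j)\le\max(t^\alpha,t^{-\alpha})\,\omega_j\quad\text{for dyadic }t\le r_0/r_j .$$

Sum this bound over annuli and use (15). A subsequence of $S_{r_j}/\omega_j$ then converges locally uniformly on $U^*$ to a map $S$ that is locally $C^{0,\alpha}$ and satisfies $|S|\le C\max(|z|^\alpha,|z|^{-\alpha})$. By the definition of $\omega_j$, **$S$ is not constant**.

Put $\zeta=z^\theta$. After subtracting constants, $y_{r_j}/\omega_j$ converges to a map $\phi$ with $d\phi=S\,d\zeta$. This map extends continuously to $0$. Normalising $\phi(0)=0$, we have
$$|\phi(z)|\le C|z|^\theta\max(|z|^\alpha,|z|^{-\alpha}).\tag{17}$$
By Lemma 9, the local graphs $v_j$ satisfy $|\nabla v_j|+|\nabla^2v_j|\le C\omega_j$ on compact subsets of $U\setminus\{0\}$. Dividing (10) by $\omega_j$ shows that $\phi$ is biharmonic in the local coordinate $\zeta$.

We now show that $\phi$ is real-linear in $\zeta$. Then $S$ is constant, which is a contradiction.

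**Boundary case.** On bounded subsets of $\mathbb R$, the oscillation of $S_{r_j}$ is $O(s_{r_j}^\alpha)=o(\omega_j)$. So $S$ takes a single value on $\mathbb R\setminus\{0\}$. After subtracting a linear function of $\zeta$, we may assume that $\phi$ has zero Cauchy data there.

Since $S$ is Hölder continuous, interior estimates give $|\nabla^2\phi|\le C(\operatorname{Im}z)^{\alpha-1}$ locally. So $\phi$ is locally $W^{2,p}$ up to $\mathbb R\setminus\{0\}$ for some $p>1$, and hence smooth up to it. By scaled elliptic estimates, each derivative of $\phi$ is bounded by a multiple of a power of $|z|+|z|^{-1}$.

Consider one component of $\phi$. As $\mathbb H$ is simply connected, $\Delta_\zeta\phi=2\operatorname{Re}(i\,\partial_\zeta F_1)$ for a holomorphic $F_1$. Therefore
$$\phi=\operatorname{Re}F_0+(\operatorname{Im}\zeta)\operatorname{Re}F_1$$
with $F_0$ holomorphic. Both $F_0$ and $F_1$ are smooth up to $\mathbb R\setminus\{0\}$, and their derivatives obey power bounds as above.

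The boundary conditions say that $F_0$ and $i\,\partial_\zeta F_0+F_1$ are purely imaginary on $\mathbb R\setminus\{0\}$. By Schwarz reflection, both extend holomorphically to $\mathbb C\setminus\{0\}$. By the growth bounds, they are Laurent polynomials.

So $\phi$ is a finite sum of functions that are homogeneous of integer degree in $z$. Since $\alpha<1$, (17) leaves only the term of degree $\theta$. That term is linear in $\zeta$.

**Interior case.** The $n$-th angular Fourier coefficient of $\phi$ solves an Euler equation in $|z|$ with characteristic roots $\pm n$ and $2\theta\pm n$. By (17), only the root $\theta$ can contribute. It occurs exactly when $|n|=\theta$, and it is then a double root. Thus
$$\phi=L_0\zeta+(L_1\zeta)\log|\zeta|$$
with linear maps $L_0,L_1:\mathbb R^2\to\mathbb R^{m-2}$. We eliminate $L_1$ using the conservation law for rotations. Compare the use of residues in [KS2, BR].

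Let $Z$ be a skew-symmetric matrix, and let $\eta$ be a cut-off supported near $0$ and equal to $1$ in a neighbourhood of $0$. Differentiate the density $(|\vec H|^2+c)\,d\mu$ pointwise in the direction $\eta Z(\Phi-\Phi(0))$, and let $T(Z)$ be the integral of the result.

The integrand vanishes where $\eta$ is locally constant, by invariance under rigid motions. Since $\Phi$ is critical, $T(Z)$ does not depend on $\eta$. By scale invariance, $T(O_{r_j}^{-1}ZO_{r_j})$ is the same quantity computed for $\Phi^{r_j}$, the matrix $Z$ and the multiplier $cs_{r_j}^2$.

In that computation take $\eta=\chi(\zeta_{r_j})$ on $|z|\le2$, and $\eta=0$ elsewhere. In graph coordinates on the transition annulus,
$$T(O_{r_j}^{-1}ZO_{r_j})=\frac12\int\Delta v_j\cdot\Delta\big(\chi\,[Z(\zeta,v_j)]^{\rm vert}\big)+O\big((\omega_j^2+s_{r_j}^2)|Z|\big).$$
The right side is $O(\omega_j|Z|)$, so the linear form $T$ vanishes.

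Now take $Z(\zeta,y)=(-L_1^{\mathsf T}y,\,L_1\zeta)$, divide by $\omega_j$, and let $j\to\infty$. With $\varrho=|\zeta|$, we have $\Delta\phi=2L_1\zeta/\varrho^2$ and $\Delta(\chi L_1\zeta)=(\chi''+3\chi'/\varrho)L_1\zeta$. Integrating over the $\theta$-fold annulus gives
$$0=\int\Delta\phi\cdot\Delta(\chi L_1\zeta)=2\pi\theta|L_1|^2\int_0^1(\varrho\chi''+3\chi')\,d\varrho=-4\pi\theta|L_1|^2 .$$
So $L_1=0$. This proves (16), and with it Theorem B. ∎

## 7. Proof of Theorem C

**Part 1.** Competitors exist by Theorem A. Since $2\mathcal W\le\mathcal E$, Proposition 6 applies to a subsequence of any minimising sequence. This shows at once that $e_*(A)$ is attained. If area is lost along a minimising sequence for $e(A)$, then $e(A)\ge e_*(A)+8\pi$. Criticality was shown in Section 4.

**Part 2.** The flat disc gives $e_*(A)=0$.

*Upper bound.* Flatten a round sphere near one point, replacing its local graph $u_-$ by $(1-\chi(x/\delta))u_-$. The result has $\mathcal E=8\pi+O(\delta^2)$. Scale it to have area $A-\pi$.

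Place it so that its flat part lies on the unit disc, with the same orientation. Cut both sheets along a common segment and glue them crosswise. This gives a smooth branched disc with two interior branch points. It is flat near the boundary, has area $A$, and has $\mathcal E=8\pi+O(\delta^2)$. After conformal reparametrisation it lies both in $\mathcal F$ and in the class of [DPR].

*Lower bound.* Let $\Phi\in\mathcal F$ have area $A\ge77\pi$. We show that $\mathcal E(\Phi)>8\pi$.

First we show that $\mathcal W(\Phi)>3\pi$. Suppose not. For almost every $z$ such that $p=\Phi(z)$ has $|p|>1$, let $r\to0$ in (5). Differentiability of $\Phi$ at $z$ and Fatou's lemma give
$$2\pi\le\frac{3\pi}2+\frac{2\pi}{|p|-1}.$$
Hence $|\Phi|\le5$. Now (4) with $Y(x)=x$ gives $A\le\pi+5\sqrt{3\pi A}$. This forces $A<77\pi$, a contradiction.

Here $\kappa=2\pi$, so (7) reads $\int K\,d\mu=2\pi N$ and $\mathcal E=4\mathcal W-4\pi N$. If $N\le1$, then $\mathcal E>8\pi$.

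If $N\ge2$, then $\int K\,d\mu\ge4\pi$, and
$$\mathcal E=2\int K\,d\mu+2\int|\mathrm{II}^\circ|^2d\mu\ge8\pi .$$
Equality would force $\mathrm{II}^\circ=0$. The unit normal $n=\star G$ would then satisfy $n_y=n\times n_x$. This equation persists when $n$ is extended outside $D$ by its constant boundary value.

It implies $\Delta n=-2n_x\times n_y$, so $n$ is continuous by Wente's lemma. Hence $n$ is a holomorphic map to the sphere. It is constant outside $D$, so it is constant everywhere. This contradicts $\int K\,d\mu\ge4\pi$.

The definition in [DPR] does not specify an orientation for $\sigma$. The opposite orientation corresponds to the conormal $-\nu$, for which $\kappa=-2\pi$. Then (7) gives $\int K\,d\mu\ge4\pi$, and the last argument again yields $\mathcal E>8\pi$. So the conclusion holds under either convention.

**Part 3.** Let $\mathcal N:\mathbb C\to\mathbb R^3$ be Enneper's surface in its standard parametrisation. It is unstable on $B_2$, so there is $\psi\in C_c^\infty(B_2,\mathbb R^3)$ such that $\mathcal N+\psi$ has smaller area on $B_2$ than $\mathcal N$.

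Let $\Omega\subset\mathbb H$ be a smooth bounded Jordan domain containing $B_2\cap\mathbb H$. On $\overline\Omega$ define
$$\Upsilon(z)=\big(\varepsilon z^3,\ \varepsilon z^{10},\ \mathcal N(z^{10}-3i)\big)\in\mathbb C^2\times\mathbb R^3 .$$
This map is injective, conformal and harmonic. Its only branch point is $0\in\partial\Omega$.

Take the boundary data and the area $A$ of $\Upsilon$. Near the branch point, $t=x^3$ is a regular parameter of the boundary curve, and $\tau,\nu$ are smooth functions of $t^{7/3}$ and $t^{10/3}$. So $\tau,\nu\in C^2$. For small $\varepsilon$, adding $\psi(z^{10}-3i)$ to the last three components decreases the area. Thus $A>a(\Gamma)$.

Since $\mathcal W(\Upsilon)=0$, every minimiser $\Phi$ is harmonic, and $\Phi_z\in\mathcal H^1$ by Lemma 1. By (2), the boundary values of $\Phi_z$ are complex multiples of values of $\Upsilon_z$. Hence $\partial_z(\Phi^1-i\Phi^2)$ and $\partial_z(\Phi^3-i\Phi^4)$ vanish on $\mathbb T$, and so in $D$.

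Thus $F_1=(\Phi^1+i\Phi^2)/\varepsilon$ and $F_2=(\Phi^3+i\Phi^4)/\varepsilon$ are holomorphic. The identity $F_1^{10}=F_2^3$ holds on $\mathbb T$, and so in $D$. The function $f=F_2/F_1^3$ satisfies $f^3=F_1$, so it is bounded and holomorphic. Its boundary values form a homeomorphism onto $\partial\Omega$, so $f$ is a Riemann map onto $\Omega$.

The harmonic maps $\Phi$ and $\Upsilon\circ f$ agree on $\mathbb T$, and therefore in $D$. Hence $\Phi$ has a boundary branch point. ∎
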